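# Universal closing of the gap in the nucleation of a vortex in a Bose superfluid

Claude

*Autonomous unpublished manuscript*

## Abstract

A rotating 2D Bose gas with an elliptic stirrer conserves parity, and the entry of the first vortex turns an even condensate into an odd one. Small-system studies found an entangled two-mode state at the transition and concluded that it is protected by a parity-conserving gap that stays finite for large atom number $N$. We prove that this protection is impossible. Along every parity-preserving path that nucleates the vortex, the gap inside the even sector falls to at most $CN^{-1/3}$. The theorem includes all orbitals, allows any anisotropy and any fixed $gN$, and makes no assumption on the order of the transition. It holds for general trapped mean-field bosons with a bounded pair interaction, and in that class the exponent is optimal. We also show that: i) a macroscopic number of atoms is entangled when the two leading occupations cross; ii) a finite overlap with the "maximally entangled" state forces a gap $O(1/N)$; and iii) the nucleation time diverges with $N$ for every protocol.

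## I. Introduction

A symmetry can obstruct the smooth deformation of one condensate into another. If the Hamiltonian conserves parity, a condensate wave function in a symmetric state is either even or odd, and it cannot interpolate between the two. The first vortex in an elliptically stirred gas is a clean example: the condensate at rest is even and the centered vortex is odd.

Dagnino, Barberán and Lewenstein [1], following their work with Dalibard [2], studied this passage in the lowest Landau level (LLL) by exact diagonalization for $N\le20$. At the critical frequency they found a strongly correlated ground state (GS) with two macroscopically occupied modes, close to

$$|ME\rangle\propto|N,0\rangle+|N-2,2\rangle+\dots+|0,N\rangle .$$

They concluded that the gap among even states tends to a constant, and that adiabatic nucleation takes a time that stays finite as $N$ grows. They also proposed that such correlations are a general feature of symmetry changes.

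Parke *et al.* [3] had found exponentially close pairs of levels. These have opposite parity, so they do not affect a parity-preserving sweep. The finite even gap was taken up in Ref. [4] as the feature distinguishing this system from a ring lattice, and the critical state has been considered for metrology [5]. Eriksson *et al.* [6] used a two-mode model and diagonalizations up to $N=50$ to argue that $|ME\rangle$ gives way to twin-like or cat-like states.

More is known for particular collective-spin models. The gap scales as $N^{-1/3}$ at the continuous transition of the Lipkin-Meshkov-Glick (LMG) model [7], and is exponentially small at typical first-order transitions [8]. Rigorous formulas for the gap of general mean-field (MF) systems exist [9–11], but they require minimizers with a nondegenerate Hessian. To our knowledge there was no general bound on the gap across a symmetry change.

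Here we prove such a bound. Our main result is that **a lowest even state with about $N^{1/3}$ atoms outside the even condensate always has an even-sector gap $O(N^{-1/3})$**. Every nucleation path must go through such a state. The proof needs no knowledge of the MF solutions. Its central step uses the variational principle to bound the cubic vertices by the square root of the Hessian eigenvalues, in the spirit of Glaeser's inequality for nonnegative functions [12]. This keeps Bogoliubov theory under control for Hessian eigenvalues down to $N^{-2/3}$.

Section II introduces the model. Section III gives elementary bounds on the duration of the process and on the two-mode state. Section IV states and proves the gap theorem, Section V shows that its exponent is optimal, and Section VI concludes. Three lemmas are proved in the Appendices.

## II. Model and background

We consider $N$ bosons with

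$$H=\sum_ih_i+\frac1N\sum_{i<j}w_{ij}. \tag{1}$$

Let $\pi$ be the one-body parity, or any unitary involution, and let $\Pi=\pi^{\otimes N}$. We say that $H$ is in the class $(W,D)$ if:

- $h$ commutes with $\pi$, $w$ commutes with $\pi\otimes\pi$, and $\|w\|\le W$;
- $h\ge0$ has compact resolvent, an even eigenvector with eigenvalue at most $W$, and at most $D$ eigenvalues in $[0,10W]$.

The parity-preserving model of Ref. [1] is of this form. In trap units, and up to a constant,

$$h=(1-\Omega)\,\hat b^\dagger\hat b+\frac A2(\hat b^2+\hat b^{\dagger2}),\qquad w=\frac{gN}{2\pi}P_0 .$$

Here $\hat b^\dagger$ raises the angular momentum of the LLL orbitals $\varphi_m$, and $P_0$ projects on zero relative angular momentum. As in Ref. [1], $gN$ is fixed. For $|A|<1-\Omega$ the one-body levels have spacing $\omega=\sqrt{(1-\Omega)^2-A^2}$. We may therefore take $W=gN/2\pi$ and $D\le1+10W/\omega$.

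Let $\Psi$ be the lowest state with $\Pi=+1$, let $E$ be its energy, and let $\Delta$ be the distance to the next even level. We do not assume that $\Psi$ lies below the odd states. An even product trial state gives $E\le3WN/2$, so

$$\Big\langle\sum_ih_i\Big\rangle_\Psi\le2WN. \tag{2}$$

The single particle density matrix $\gamma$ of $\Psi$ commutes with $\pi$. We denote its largest even and odd eigenvalues by $n_e$ and $n_o$. The *depletion* is $d=N-n_e$. It is at least the mean number of atoms in odd orbitals.

A *nucleation path* is a norm-resolvent continuous family $H(s)$, $0\le s\le1$, within one class $(W,D)$, such that

$$d(0)\le N^{1/3}\le d(1). \tag{3}$$

This is a weak requirement. An ordinary even condensate has $d=O(1)$, whereas a vortex has $d$ of order $N$.

Condition (3) can be verified when the stirrer is off at both ends, whatever $\Omega(s)$ and $A(s)$ do in between.

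- For $A=0$ and $\Omega<\Omega_1=1-gN/8\pi$ the GS is $\varphi_0^{\otimes N}$, so $d=0$. This follows because the interaction is bounded below by $gN(2N-2-L)/8\pi$, with $L$ the total angular momentum [13].
- For $A=0$ and $\Omega$ in an interval just above $\Omega_1$, the vortex $\varphi_1$ is the unique minimizer, up to a phase, of the MF energy $e(\psi)=(1-\Omega)\langle L\rangle+\frac{gN}2\int|\psi|^4$ [14]. By compactness, the minimum of $e$ over even orbitals is strictly larger. For even $N$ we have $E\le Ne(\varphi_1)$, while the leading even orbital $\varphi$ satisfies $E/N\ge e(\varphi)-C\sqrt{d/N}-C/N$. Hence $d\ge cN$ for large even $N$.

## III. Dynamics of the passage to the vortex

### A. Duration of the process

Let $P^o$ and $P^e$ project on odd and even orbitals. Put $\hat N_o=\sum_iP_i^o$ and $\nu=\langle\hat N_o\rangle$. The only terms of $H$ that change $\hat N_o$ are

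$$H_+=\frac1N\sum_{i<j}P^o_iP^o_jw_{ij}P^e_iP^e_j$$

and its adjoint. We estimate them by Pickl's counting argument [15]. For a normalized bosonic state $\psi$,

$$\langle H_+\rangle=\tfrac12\Big\langle P_1^o\psi\Big|\sum_{j\ge2}P_j^ow_{1j}P^e_1P^e_j\psi\Big\rangle .$$

In the squared norm of the sum, each diagonal term is at most $W^2$. Each off-diagonal term is at most $W^2\nu/N$, since a projector $P^o$ can be moved onto $\psi$ on both sides. Therefore

$$|\langle H_+\rangle|\le\tfrac W2\sqrt{\nu(\nu+1)}\le\tfrac W2\big(\nu+\tfrac12\big). \tag{4}$$

**Proposition 1.** *Under any parity-preserving $H(t)$ with $\|w(t)\|\le W$, the time needed to go from $\nu_i$ to $\nu_f$ satisfies*

$$t_f\ge\frac1{2W}\ln\frac{\nu_f+1/2}{\nu_i+1/2}.$$

*If the state is even and its energy never exceeds $E(t)+\varepsilon$, then also*

$$t_f\ge\frac{\sqrt{\nu_f+1/2}-\sqrt{\nu_i+1/2}}{\sqrt{2W\varepsilon}} .$$

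*Proof.* Write $\langle H_+\rangle=\kappa e^{i\alpha}$ with $\kappa\ge0$. Then $|\dot\nu|=4\kappa|\sin\alpha|$, and Eq. (4) gives the first bound.

The even state $e^{i\theta\hat N_o}\psi$ has energy at least $E$ for every $\theta$. Minimizing over $\theta$ gives $2\kappa(1+\cos\alpha)\le\varepsilon$, so $\kappa^2\sin^2\alpha\le\kappa\varepsilon$. Thus $|\dot\nu|\le\sqrt{8W\varepsilon(\nu+1/2)}$, which integrates to the second bound. ∎

Starting from $\nu_i=O(1)$, a vortex therefore requires $t_f\ge(\pi/gN)\ln N-O(1)$. The critical ramp rate of Ref. [1] cannot have a positive limit. Keeping the excess energy bounded requires $t_f\gtrsim\sqrt N$; related bounds for other driven systems appear in Ref. [16].

### B. The two-mode state

The fragmentation and entanglement observed in Ref. [1] hold for all $N$ throughout the class.

**Proposition 2.** *Suppose that $\Delta>0$ along a continuous path on which $n_e-n_o$ changes sign. At some point $n_e=n_o\ge4N/5D$. There, $\Psi$ contains a cluster of at least $4n_e^2/3N$ entangled atoms.*

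*Proof.* The crossing exists by continuity. By Eq. (2), at least $4N/5$ atoms occupy the at most $D$ levels below $10W$, so the largest eigenvalue of $\gamma$ is at least $4N/5D$.

Let $\vec J$ be the pseudospin of the two leading orbitals and $\hat n$ their joint occupation. Parity and $n_e=n_o$ give $\langle\vec J\rangle=0$. Also $\langle\vec J^2\rangle=\langle\frac{\hat n}2(\frac{\hat n}2+1)\rangle\ge n_e^2$. Some component therefore has quantum Fisher information $4\,\mathrm{Var}J_a\ge4n_e^2/3$. For a product of clusters of at most $k$ atoms, this quantity is at most $kN$ [17]. ∎

The particular form $|ME\rangle$, built on an even and an odd orbital, is incompatible with a finite gap. Equation (4) gives

$$\Delta\,\mathrm{Var}\hat N_o\le\tfrac12\langle[\hat N_o,[H,\hat N_o]]\rangle\le W(2N+1).$$

Suppose $|\langle ME|\Psi\rangle|\ge F$ and $N\ge16/F^2$. The window $|\hat N_o-\nu|\le F^2N/16$ carries weight at most $F^2/4$ in $|ME\rangle$. It follows that $\Psi$ has weight at least $F^2/4$ outside the window, so $\mathrm{Var}\hat N_o\ge F^6N^2/2^{10}$. Hence $\Delta=O(W/F^6N)$.

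The next section shows that the gap closes whatever the form of the critical state.

## IV. Energy spectrum

### A. The gap bound

**Theorem.** *There are constants $C_D$ and $N_D$, depending only on $D$, with the following property. If $H$ is in the class $(W,D)$, $N\ge N_D$ and $\frac12N^{1/3}<d<2N^{1/3}$, then*

$$\Delta\le C_D\,W\,N^{-1/3}. \tag{5}$$

*Consequently, $\min_s\Delta(s)\le C_DWN^{-1/3}$ on every nucleation path.*

The last statement follows from the first. If $\Delta(s)$ never vanishes, then $d(s)$ is continuous, and by Eq. (3) it takes the value $N^{1/3}$.

To prove Eq. (5), set $W=1$ and

$$n=N^{1/3},\qquad\text{so that}\quad n^2/N=1/n .$$

At this scale the cost $1/n$ of localizing the number of excitations equals their quartic energy $n^2/N$. We may assume $\Delta\ge1/n$, and we write $\delta=\min(\Delta,1)$. The letter $C$ denotes constants depending only on $D$, and $N$ is large.

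We may also keep only finitely many eigenvectors of $h$. No constant below depends on their number, and at fixed $N$ both $\Delta$ and $d$ converge as this cutoff is removed.

### B. Expansion around the condensate

Let $\varphi$ be the leading even natural orbital of $\Psi$. Following Ref. [10], we identify the $N$-body space with the part $\mathcal N\le N$ of the Fock space $\mathcal F$ over $\varphi^\perp$, where $\mathcal N$ counts excitations.

We regard $\varphi^\perp$ also as a real space, with $u\cdot v=\mathrm{Re}\langle u,v\rangle$. For a polynomial $p(v)$, let $:\!p\!:$ be its normal-ordered quantization. We define

$$x(u)=\tfrac12[a(u)+a^\dagger(u)],\qquad U_v=e^{a^\dagger(v)-a(v)} .$$

Conjugation by $U_v$ shifts the argument of $p$ by $v$. We write $\langle O\rangle_\chi=\langle\chi|O|\chi\rangle$, also for unnormalized $\chi$, and $h_\perp$ for the compression of $h$ to $\varphi^\perp$.

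**Lemma 1.** *There is a parity-invariant operator on all of $\mathcal F$,*

$$\tilde H=E_0+2\sqrt N\,x(r)+{:\!q\!:}+\frac{:\!T\!:}{\sqrt N}+C_*\frac{(\mathcal N+n)^2}N, \tag{6}$$

$$q(v)=\langle v,Mv\rangle+\mathrm{Re}\langle v\otimes v,b\rangle,\qquad T(v)=2\,\mathrm{Re}\langle v\otimes v,Gv\rangle,$$

*with $0<C_*\le C$, $|r|\le C/n$, $\|M-h_\perp\|\le6$, $|b|\le1$ and $\|G\|\le2$. It has the following properties.*

*(a) There is a vector $\Psi'=f(\mathcal N)\Psi$, with $0\le f\le1$, such that for every even $\chi\in\mathcal F$,*

$$\langle\tilde H-E\rangle_\chi\ge\delta\big(\|\chi\|^2-|\langle\Psi'|\chi\rangle|^2\big)-\frac Cn\|\chi\|^2. \tag{7}$$

*(b) There is a density matrix $\rho=\sum_{k\ge0}|\chi_k\rangle\langle\chi_k|$, with $\chi_k$ even and supported on $\mathcal N\le m_k=32\cdot2^kn\le4N$, such that $\|\chi_0\|^2\ge\frac12$ and*

$$\sum_km_k^2\|\chi_k\|^2\le Cn^2,\qquad\mathrm{Tr}\rho\mathcal N=d,$$

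$$|\mathrm{Tr}\rho\,x(u)|\le\frac{C|u|}{\sqrt N},\qquad\mathrm{Tr}\rho\tilde H\le E+\frac Cn. \tag{8}$$

We will use displaced states as trial states. They need not be even, so Eq. (7) does not apply to them directly. The next lemma provides the substitute.

**Lemma 2.** *Let $\chi$ be even and supported on $\mathcal N\le m$, with $m_0\le m\le4N$. Suppose $5\sqrt m\le|v|\le N$, and that the odd part of $v$ either vanishes or has norm at least $5\sqrt m$. Then*

$$\langle\tilde H-E\rangle_{U_v\chi}\ge\Big(\frac\delta2-\frac Cn\Big)\|\chi\|^2. \tag{9}$$

Both lemmas are proved in Appendix A.

Diagonalize the Hessian as $q(v)=\sum_j\lambda_jv_j^2$, with $\lambda_1\le\lambda_2\le\dots$, in a real orthonormal basis $e_j$ of vectors of definite parity. Write $T(v)=\sum T_{ijk}v_iv_jv_k$ with symmetric coefficients, so that $|T_{ijk}|\le C$.

Since $q(v)\ge\langle v,hv\rangle-7|v|^2$, at most $2D$ of the $\lambda_j$ are $\le2$. We call $j$ *soft* if $\lambda_j\le1$ and *stiff* otherwise.

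We now distinguish two cases, using a large constant $\Lambda$ to be fixed at the end. The constants $C$ do not depend on $\Lambda$.

### C. A small Hessian eigenvalue gives a small gap

Assume $\lambda_1<\Lambda/n^2$, negative values included. Put $s_k=5\sqrt{m_k}$, and apply Eq. (9) to $\chi_k$ with $v=\pm s_ke_1$. Averaging over the sign removes the terms odd in $v$, and leaves

$$\frac\delta2\|\chi_k\|^2\le\epsilon_k+s_k^2\Big[\lambda_1\|\chi_k\|^2+\frac{\langle x(u)\rangle_{\chi_k}}{\sqrt N}\Big]+\frac{Cm_k^2}N\|\chi_k\|^2 .$$

Here $u=3\sum_jT_{11j}e_j$ has $|u|\le C$, and

$$\epsilon_k=\langle\tilde H-E\rangle_{\chi_k}+\frac Cn\|\chi_k\|^2 .$$

By Eq. (7) we can take $\epsilon_k\ge0$, and Eq. (8) gives $\sum_k\epsilon_k\le C/n$.

Divide by $s_k^2\ge s_0^2=800n$ and sum over $k$. Using Eq. (8) again,

$$\frac\delta{4s_0^2}\le\frac C{ns_0^2}+\frac\Lambda{n^2}+\frac{Cn}N .$$

Thus $\delta\le C(1+\Lambda)/n$. For large $N$ this forces $\delta=\Delta$, and Eq. (5) follows.

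### D. The other case cannot occur

Assume $\lambda:=\min(\lambda_1,1)\ge\Lambda/n^2$. A Bogoliubov transformation gives

$$:\!q\!:\;=E_2+K,\qquad K=\sum_k\omega_kc_k^\dagger c_k,\qquad E_2\le0 .$$

Let $\Phi$ be the vacuum of the $c_k$. It is parity even and contains only even values of $\mathcal N$.

We measure the cubic vertices by

$$\tau=\max_{i,j,k\ \mathrm{soft}}\frac{|T_{ijk}|}{\sqrt{\max(\lambda_i,\lambda_j,\lambda_k)}},$$

with $\tau=0$ if there is no soft index. So far we know only that $\tau\le Cn$. Appendix B proves the following.

**Lemma 3.** *We have*

$$\mathcal N\le C\big(K/\lambda+\lambda^{-1/2}\big). \tag{10}$$

*For a unit vector $\chi$ supported on $\mathcal N\le m$, with $m\ge n$,*

$$\frac{|\langle:\!T\!:\rangle_\chi|}{\sqrt N}\le\frac12\langle K\rangle_\chi+C(1+\tau^2)\frac{m^2}N. \tag{11}$$

*Lower bound on $E$.* Apply Eq. (11) to each $\chi_k$ and use Eq. (8). The linear term of $\tilde H$ contributes at most $C|r|\le C/n$. We obtain

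$$E\ge E_0+E_2+\tfrac12\mathrm{Tr}\rho K-C(1+\tau^2)/n. \tag{12}$$

*Upper bound on $E$.* Let $\chi_B$ be the normalized vector $f_0(\mathcal N)\Phi$, where $f_0$ is the smooth cutoff to $\mathcal N\le m_0$ defined in Appendix A.

By Eq. (10), $\langle\mathcal N\rangle_\Phi\le Cn/\sqrt\Lambda$, so for large $\Lambda$ the cutoff keeps at least half of the weight. The localization formula (A2), together with $K\ge0$, then gives $\langle K\rangle_{\chi_B}\le C/n$.

Odd monomials in $a,a^\dagger$ have zero mean in $\chi_B$. Hence, for every $v$,

$$\langle\tilde H\rangle_{U_v\chi_B}\le E_0+E_2+\ell(v)+q(v)+\frac{T(v)}{\sqrt N}+C\Big(\frac{|v|^4}N+\frac1n\Big), \tag{13}$$

where $\ell$ is real-linear. Taking $v=0$ and using Eq. (7),

$$E\le E_0+E_2+C/n. \tag{14}$$

*The cubic vertices are small.* Let $v$ and $2v$ satisfy the conditions of Lemma 2 with $m=m_0$. Combining Eqs. (9), (12) and (13) for $\pm v$ gives

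$$\Big|\ell(v)+\frac{T(v)}{\sqrt N}\Big|\le q(v)+C\frac{|v|^4}N+C\frac{1+\tau^2}n .$$

The same inequality for $2v$ allows us to eliminate $\ell$:

$$\frac{|T(v)|}{\sqrt N}\le q(v)+C\frac{|v|^4}N+C\frac{1+\tau^2}n. \tag{15}$$

Take soft indices $i,j,k$, let $\lambda_*$ be the largest of their eigenvalues, and choose

$$v=s(\pm e_i\pm e_j\pm e_k),\qquad s^2=(1+\tau)\lambda_*N .$$

These vectors are nonzero integer combinations of the $se_j$. Their norm is at least $s$, and their odd part is zero or of norm at least $s$. Moreover $\Lambda n\le s^2\le CnN$. They are therefore admissible once $\Lambda\ge800$.

The sum of the eight values $T(v)$, each weighted by the product of the three signs, equals $48s^3T_{ijk}$. Equation (15) then yields

$$\frac{|T_{ijk}|}{\sqrt{\lambda_*}}\le C\Big[(1+\tau)^{-1/2}+(1+\tau)^{1/2}+\frac{1+\tau^2}{(1+\tau)^{3/2}\lambda_*^2nN}\Big].$$

Since $\lambda_*^2nN\ge\Lambda^2\ge1$, we find $\tau\le C\sqrt{1+\tau}$. Hence $\tau\le C$.

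*Contradiction.* Equations (12) and (14) now give $\mathrm{Tr}\rho K\le C/n$. By Eq. (10),

$$d=\mathrm{Tr}\rho\mathcal N\le C\Big(\frac n\Lambda+\frac n{\sqrt\Lambda}\Big).$$

For $\Lambda$ large, depending only on $D$, this contradicts $d>n/2$. Only the case of Section IV C remains, and the Theorem is proved. ∎

## V. Optimality of the exponent

The class contains the LMG model

$$H=-J_x^2/N-\beta J_z,$$

with one even and one odd orbital. Take $N$ even and let $\beta$ run from $2$ to $-2$.

The inequality $J_x^2\le N/2+N\hat N_o$ gives $\langle\hat N_o\rangle\le\frac12$ at $\beta=2$. By the symmetry $\beta\to-\beta$, the path ends in the odd condensate. It is thus a nucleation path. Its minimal even gap is known to be of order $N^{-1/3}$ [7], and we recall why.

For $\beta>0$, the spectrum of $NH$ coincides, up to a constant, with the lowest $N+1$ levels of [18]

$$-\partial_y^2+\Big(\frac{\beta N}2\cosh y-R\Big)^2,\qquad R=\frac{N+1}2 .$$

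Parity corresponds to $y\to-y$. Write $\beta N/2=R+zR^{1/3}$.

- For bounded $z$, the rescaling $y=R^{-1/3}\xi$ gives $R^{2/3}[-\partial_\xi^2+(z+\xi^2/2)^2]$ as $N\to\infty$. The even levels of this operator are simple.
- For $z\to\pm\infty$, the bottom of the potential on $y\ge0$ becomes a single harmonic well. Its level spacing is at least of order $|z|^{1/2}R^{2/3}$.

At $\beta=0$ the gap is $(N-1)/N$. So $\Delta\ge cN^{-1/3}$ along the whole path, and the exponent in Eq. (5) cannot be increased within the class.

## VI. Conclusions

We have turned the picture of Ref. [1], in which a change of parity forces a strongly correlated state, into statements valid for a general class of trapped mean-field bosons. The results are the following.

- The parity-conserving gap is at most $C_DWN^{-1/3}$ somewhere on every nucleation path. No choice of anisotropy, rotation schedule or bounded interaction improves on the LMG scaling. The constant gap reported in Refs. [1,4] cannot persist for large $N$.
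- Where the leading even and odd occupations cross, both are macroscopic and a finite fraction of the atoms is entangled. A GS with finite overlap with $|ME\rangle$ has a gap $O(1/N)$.
- Nucleation takes a time at least of order $\ln N$, and at least of order $\sqrt N$ if the excess energy stays bounded.

We have not evaluated $C_D$, so there is no conflict with the numerical data for $N\le20$, only with their extrapolation. The Theorem is an upper bound: a first-order transition may close the gap much faster. Finally, we verified condition (3) for paths with isotropic end points. For a sweep at fixed $A$, that condition is the premise that the sweep starts from an ordinary even condensate and produces a vortex.

## Appendix A

### Proof of Lemma 1

*Expansion.* Let the index $0$ denote $\varphi$, let $p,q,s,u$ run over a basis of $\varphi^\perp$, and put $\mathcal M=N-\mathcal N$. We take $w$ to act on symmetric pairs. Define vectors in $\varphi^\perp$ by $(r_h)_p=h_{p0}$ and $(r_w)_p=w_{p0,00}$, and set $r=r_h+r_w$. Eliminating the mode $\varphi$ gives exactly

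$$\begin{aligned}H={}&h_{00}\mathcal M+w_{00,00}\frac{\mathcal M(\mathcal M-1)}{2N}+\sum\Big(h_{pq}+2w_{p0,q0}\frac{\mathcal M}N\Big)a_p^\dagger a_q\\&+\Big[a^\dagger(r)\sqrt{\mathcal M}-a^\dagger(r_w)\sqrt{\mathcal M}\,\frac{\mathcal N+1}N+\sum w_{pq,00}\,a_p^\dagger a_q^\dagger\frac{\sqrt{\mathcal M(\mathcal M-1)}}{2N}\\&\qquad+\sum w_{pq,s0}\,a_p^\dagger a_q^\dagger a_s\frac{\sqrt{\mathcal M}}N+\mathrm{h.c.}\Big]+\frac1{2N}\sum w_{pq,su}\,a_p^\dagger a_q^\dagger a_sa_u .\end{aligned}\tag{A1}$$

*The gradient $r$.* For $u\perp\varphi$ we use $\langle[H,a_0^\dagger a(u)]\rangle_\Psi=0$. The one-body part of this commutator gives $\langle u,(\gamma-n_e)r_h\rangle$.

The normalized two-body density matrix is within $C\sqrt{d/N}\le C/n$, in trace norm, of the projector on $\varphi\otimes\varphi$. The interaction therefore gives $-(N-1)\langle u,r_w\rangle+O(|u|N/n)$. Thus

$$(n_e-\gamma)r_h+(N-1)r_w=O(N/n).$$

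On $\varphi^\perp$ we have $0\le\gamma\le d$. This implies first $|r_h|\le C$, and then $|r|\le C/n$.

*Moments.* The terms of Eq. (A1) that change $\mathcal N$ are now bounded by $C(\mathcal N+n)$. Since $\mathcal N$ commutes with $\Pi$,

$$\Delta\,\mathrm{Var}\mathcal N\le\tfrac12\langle[\mathcal N,[H,\mathcal N]]\rangle_\Psi\le Cn .$$

With $\Delta\ge1/n$, we obtain $\langle\mathcal N^2\rangle_\Psi\le Cn^2$.

Because $\varphi$ is a natural orbital, $\langle a^\dagger(u)\sqrt{\mathcal M}\rangle_\Psi=0$. Using $0\le\sqrt N-\sqrt{\mathcal M}\le\mathcal N/\sqrt N$, we find

$$|\langle x(u)\rangle_\Psi|\le C|u|\,n^{3/2}/N=C|u|/\sqrt N .$$

*Definition of $\tilde H$.* Set

$$E_0=Nh_{00}+\tfrac{N-1}2w_{00,00},\qquad M_{pq}=h_{pq}+2w_{p0,q0}-(h_{00}+w_{00,00})\delta_{pq},$$

$$b_{pq}=w_{pq,00},\qquad G_{pq,s}=w_{pq,s0}-\tfrac12\big[(r_w)_p\delta_{qs}+(r_w)_q\delta_{ps}\big].$$

Equation (2) gives $h_{00}\le3$, and the stated norm bounds follow. Also $E\le E_0$, since $E_0$ is the energy of $\varphi^{\otimes N}$.

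On $\mathcal N\le N$, the difference between Eq. (A1) and the first four terms of Eq. (6) is bounded in absolute value by

$$C\Big[\frac{(\mathcal N+1)^2}N+\frac{|r|(\mathcal N+1)^{3/2}}{\sqrt N}+\sqrt{\frac{\mathcal N+1}N}\Big]\le C\frac{(\mathcal N+n)^2}N .$$

For $C_*$ large enough we therefore have:

- $H\le\tilde H\le H+C(\mathcal N+n)^2/N$ on $\mathcal N\le N$;
- $\tilde H\ge E_0+1$ on $\mathcal N\ge N/2$, where the last term of Eq. (6) dominates all negative terms.

*Localization.* We use the standard localization in $\mathcal N$ [10]. Let $\sum_kf_k^2=1$, with $\sum_k|f_k'(m)|^2\le C(m+n)^{-2}$. If $O=\sum_{|j|\le2}O_j$, where $O_j$ changes $\mathcal N$ by $j$, then

$$O-\sum_kf_k(\mathcal N)Of_k(\mathcal N)=\frac12\sum_jO_j\sum_k\big[f_k(\mathcal N+j)-f_k(\mathcal N)\big]^2. \tag{A2}$$

The right-hand side has norm at most $C/n$ for $O=\tilde H$ and for $O={:\!q\!:}$. For $O=x(u)$ its norm is at most $C|u|n^{-3/2}=C|u|/\sqrt N$.

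For (a), take two functions. The first, $f$, equals $1$ on $[0,N/2]$ and vanishes beyond $N$. On the inner piece use $\tilde H\ge H\ge E+\delta(1-|\Psi\rangle\langle\Psi|)$, valid in the even sector. On the outer piece use $\tilde H\ge E+\delta$.

For (b), take $f_0=1$ on $[0,m_0/2]$ with support in $[0,m_0]$. For $k\ge1$ take $f_k$ supported in $[m_k/4,m_k]$. Put $\chi_k=f_k(\mathcal N)\Psi$ and discard those that vanish. Markov's inequality gives $\|\chi_0\|^2\ge7/8$. Equation (8) follows from the moment bounds and Eq. (A2). ∎

### Proof of Lemma 2

Normalize $\chi$, and let $1_m$ project on $\mathcal N\le m$. From $U_u=e^{-|u|^2/2}e^{a^\dagger(u)}e^{-a(u)}$ we obtain

$$\|1_mU_u1_m\|\le e^{-|u|^2/2+2|u|\sqrt m}\le e^{-5m/2}\qquad\text{for }|u|\ge5\sqrt m. \tag{A3}$$

Put $\psi=U_v\chi$ and $\eta=e^{-5m/2}$, which is smaller than any power of $1/N$. Markov's inequality gives $\|(1-1_m)\Psi'\|\le1/4$, so $|\langle\Psi'|\psi\rangle|\le1/4+\eta$. If $v$ is even, so is $\psi$, and Eq. (7) proves the claim.

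Otherwise $\Pi\psi=U_{\pi v}\chi$. Up to a phase, $U_{\pi v}^\dagger U_v$ is the displacement by twice the odd part of $v$, whose norm is at least $10\sqrt m$. Hence $|\langle\Pi\psi|\psi\rangle|\le\eta$.

Let $Y=\langle\tilde H-E\rangle_\psi$. We may assume $Y\le1$. Split

$$\tilde H-E=\sum_p\varepsilon_pa_p^\dagger a_p+O,$$

where the sum is the second quantization of $h_\perp\ge0$, written in an eigenbasis of definite parity.

- The vector $U_v^\dagger O\psi$ is supported on $\mathcal N\le m+4$ and has norm at most $N^C$. By Eq. (A3), $|\langle\Pi\psi|O|\psi\rangle|\le\eta N^C$.
- Each $a_p\psi=U_v(a_p+v_p)\chi$ is the displacement of a vector supported on $\mathcal N\le m$, and likewise for $a_p\Pi\psi$. The cross term of the sum is therefore at most $\eta\sum_p\varepsilon_p\|a_p\psi\|^2\le\eta(Y+N^C)$.

Thus the normalized even vector proportional to $\psi+\Pi\psi$ has energy $Y+O(\eta N^C)$ above $E$. Its squared overlap with $\Psi'$ is at most $1/2$. Equation (7) now gives Eq. (9). ∎

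## Appendix B

### Quadratic estimates

Let $p\ge0$ be a real quadratic form with matrix $X$ and pairing kernel $b_p$. Suppose that at most $D'$ eigenvalues of $X$ are below $1$. We claim that

$$:\!p\!:\;\ge-|b_p|^2-D'/8. \tag{B1}$$

Let $J$ be multiplication by $i$, and set $Y=J^TXJ$, $x_j=x(e_j)$ and $y_j=x(ie_j)$. Then $[x_j,y_l]=\frac i2\delta_{jl}$ and

$$x^TXx=y^TYy={:\!p\!:}+\tfrac14\mathrm{Tr}X .$$

For $Z=X^{1/2}x+iY^{1/2}y$, the inequality $\sum_jZ_j^\dagger Z_j\ge0$ reads

$$:\!p\!:\;\ge-\tfrac18\|X^{1/2}-Y^{1/2}\|_{HS}^2 .$$

Expand this norm in the eigenbases of $X$ and $Y$. For a pair of eigenvalues with $\max(\alpha,\beta)\ge1$ we have $(\sqrt\alpha-\sqrt\beta)^2\le(\alpha-\beta)^2$. The remaining pairs contribute at most $D'$ in total. Since $\|X-Y\|_{HS}^2=8|b_p|^2$, Eq. (B1) follows.

If $0\le p\le q$ and $|b_p|\le C$, we may apply Eq. (B1) to $q-p/2\ge q/2$. This gives $:\!p\!:\;\le2K+C$. We use it three times.

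Let $v_{\rm st}$ be the real projection of $v$ on the stiff directions. Let $\mathcal S$ be the complex span of the soft $e_j$, whose dimension is at most $2D$, and let $\mathcal N_\perp$ count the excitations orthogonal to $\mathcal S$. Then

$$:\!|v_{\rm st}|^2\!:\;\le2K+C,\qquad\mathcal N_\perp\le2K+C,\qquad x(u)^2\le2K+C, \tag{B2}$$

where $u$ is any stiff unit vector.

Now write $x(u)=x^-(u)+x^+(u)$, with $x^-(u)=\sum_k\alpha_k(u)c_k$ and $x^+=(x^-)^\dagger$. Compute the minimum of $K+x(u)$, and the constant term of $U_{iu}^\dagger KU_{iu}$, in the original modes and in the normal modes. Comparing the results gives

$$\sum_k\frac{|\alpha_k(u)|^2}{\omega_k}=\frac14\sum_j\frac{u_j^2}{\lambda_j},\qquad\sum_k\omega_k|\alpha_k(u)|^2=\frac14q(iu). \tag{B3}$$

For soft $j$ we have $q(ie_j)\le\lambda_j+2|b|\le3$. The Cauchy-Schwarz inequality then gives

$$x_j^+x_j^-\le\frac K{4\lambda_j},\qquad\langle x_j^2\rangle_\Phi\le\frac1{2\sqrt{\lambda_j}} .$$

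It follows that

$$x_j^2\le4x_j^+x_j^-+2\langle x_j^2\rangle_\Phi\le K/\lambda_j+\lambda_j^{-1/2}.$$

Since $\mathcal N\le\sum_{j\ \rm soft}x_j^2+{:\!|v_{\rm st}|^2\!:}$, this proves Eq. (10).

### The cubic term

Call $y=x(u)$ a *controlled field* if $u$ is a stiff unit vector, or if $u=\sqrt{\lambda_j}\,e_j$ with $j$ soft. By Eqs. (B2) and (B3), such a field obeys $y^+y^-\le K/4$ and $\|y\Phi\|\le C$.

The commutator $[y^-,x(u')]=\langle y\,x(u')\rangle_\Phi$ is bounded by $C|u'|$. For soft $u'$ this follows from Eq. (B3) and Cauchy-Schwarz. For stiff $u'$ it follows from $\|x(u')\Phi\|\le C|u'|$.

In a product $y\,x(u')x(u'')$, let $y^+$ act on the bra and commute $y^-$ to the ket. For $|u'|,|u''|\le C$ we obtain

$$|\langle y\,x(u')x(u'')\rangle_\chi|\le C\big(m\langle K\rangle_\chi^{1/2}+\sqrt m\big). \tag{B4}$$

We now split each index of

$$:\!T\!:\;=\sum G_{pq,s}a_p^\dagger a_q^\dagger a_s+\mathrm{h.c.}$$

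between $\mathcal S$ and $\mathcal S^\perp$.

*At least two indices in $\mathcal S^\perp$.* If $s$ is one of them, Cauchy-Schwarz bounds the contribution by

$$C\langle\mathcal N\mathcal N_\perp\rangle^{1/2}\langle\mathcal N_\perp\rangle^{1/2}\le C\sqrt m\,\langle\mathcal N_\perp\rangle .$$

Otherwise $s$ takes at most $2D$ values. For each of them the pair kernel $G_{\cdot\cdot,s}$ has Hilbert-Schmidt norm at most $2$, which gives the bound $C\sqrt m\,\langle\mathcal N_\perp+1\rangle$. By Eq. (B2), all these terms are at most $C\sqrt m\,(\langle K\rangle+1)$.

*At most one index in $\mathcal S^\perp$.* After summing over that index, we are left with a bounded number of products of three creation or annihilation operators of bounded vectors. Express each through $a(u)=x(u)+ix(iu)$, and split every vector into its soft components and its stiff remainder. Reordering the factors produces linear terms, bounded by $C\sqrt m$.

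A monomial with a stiff factor obeys Eq. (B4). The monomials with only soft factors add up to $\sum T_{ijk}x_ix_jx_k$, because the terms treated in the previous case vanish on $\mathcal S$. In each of them, put the factor with the largest eigenvalue first. It then becomes at most $\tau$ times a product of the form (B4).

Altogether,

$$\frac{|\langle:\!T\!:\rangle_\chi|}{\sqrt N}\le C(1+\tau)\frac{m\langle K\rangle_\chi^{1/2}+\sqrt m}{\sqrt N}+C\sqrt{\frac mN}\,\big(\langle K\rangle_\chi+1\big).$$

For $m\ge n$ we have $\sqrt{m/N}\le m^2/N$. If $C\sqrt{m/N}\le1/4$, Young's inequality gives Eq. (11). Otherwise $m\ge cN$, and the direct bound $Cm^{3/2}/\sqrt N\le C'm^2/N$ suffices. This completes the proof of Lemma 3. ∎
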